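# A short proof of the central limit theorem for almost local additive tree functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ralaivaosaona, Šileikis and Wagner proved that additive functionals of conditioned Galton–Watson trees with almost local tolls are asymptotically normal. Their proof builds on Janson's analysis of the mean and variance of such functionals. We give a short proof that uses only classical facts about random walks and branching processes. We treat one size window $(K,2K]$ at a time. In a tree with at most $2K$ vertices, the vertices with fringe size above $K$ lie on a single path. This makes the square of the functional additive too, and the required second moment then bounds itself. The proof also works under weaker hypotheses.

## 1. Introduction

Trees are rooted and ordered. For a tree $T$, let $|T|$ be its number of vertices and $\deg T$ its root degree. Let $T_v$ be the fringe subtree formed by $v$ and its descendants. Let $T^{(M)}$ be the restriction of $T$ to depths at most $M$, and $w_M(T)$ the number of vertices at depth $M$.

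A *toll* is a real function $f$ on finite trees. Its *additive functional* is
$$F(T)=\sum_{v\in T}f(T_v).$$
The additive functionals of tolls $g$ and $\phi$ are likewise denoted by $G$ and $\Phi$.

Throughout, $\xi$ is an offspring variable with $\mathbb E\xi=1$ and $0<\sigma^2=\operatorname{Var}\xi<\infty$, and $\mathcal T$ is its Galton–Watson tree. Put $\pi_n=\mathbb P(|\mathcal T|=n)$, and let $\mathcal T_n$ be $\mathcal T$ conditioned on $|\mathcal T|=n$. Sizes of conditioned trees always range over the values with $\pi_n>0$. Kesten's tree $\hat{\mathcal T}$ is defined by
$$\mathbb P(\hat{\mathcal T}^{(M)}=t)=w_M(t)\,\mathbb P(\mathcal T^{(M)}=t).$$

### Previous results

Janson [7, Theorems 1.5 and 1.13] proved that $F(\mathcal T_n)$ is asymptotically normal for tolls that decay suitably with $|T|$. He also proved this for bounded tolls that depend on a fixed number of generations. Ralaivaosaona, Šileikis and Wagner extended the latter result as follows.

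**Theorem A** ([12, Theorem 1]). *Let $\alpha\ge0$ be an integer with $\mathbb E\xi^{2\alpha+1}<\infty$, and let $f(T)=O((\deg T)^\alpha)$. Suppose that there are positive numbers $p_M\to0$ and positive integers $M_n$ such that*
$$\mathbb E\big|f(\hat{\mathcal T}^{(M)})-\mathbb E\big(f(\hat{\mathcal T}^{(N)})\mid\hat{\mathcal T}^{(M)}\big)\big|\le p_M\qquad(N\ge M\ge1),$$
$$\mathbb E\big|f(\mathcal T_n)-f(\mathcal T_n^{(M_n)})\big|\le p_{M_n}\qquad(n\text{ large}).$$
*Suppose also that $a_n=n^{-1/2}(n^{\max\{\alpha,1\}}p_{M_n}+M_n^2)$ satisfies $a_n\to0$ and $\sum a_n/n<\infty$. Then, for some $0\le\gamma<\infty$,*
$$\frac{F(\mathcal T_n)-n\,\mathbb Ef(\mathcal T)}{\sqrt n}\xrightarrow{\ d\ }\mathcal N(0,\gamma^2).\tag{1}$$

Besides its own lemmas, the proof in [12] relies on several results of [7]:

- the mean asymptotics and central limit theorem (Theorem 1.5);
- the variance bound for tolls depending only on size (Theorem 6.7);
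- a separate variance inequality for centred tolls (formula (6.28));
- a comparison with Kesten's tree (formula (5.42)).

It also uses moment bounds for the generation sizes of $\mathcal T_n$ from [5]. I know of no other proof. The recent paper [11] on subtree counts follows the same scheme.

### What is new

We prove the following theorem without using any of those results.

**Theorem 1.** *Suppose that there are $\delta>0$, $c\in\mathbb R$, a function $\psi\ge0$ and positive integers $M_n=O(n^{1/2-\delta})$ such that*

- **(H1)** *$|f(T)|\le\psi(\deg T)$ for all finite $T$, and $\mathbb E[\xi\,\psi(\xi)^2]<\infty$;*
- **(H2)** *$\mathbb Ef(\hat{\mathcal T}^{(M_n)})=c+O(n^{-\delta})$;*
- **(H3)** *$\mathbb E|f(\mathcal T_n)-f(\mathcal T_n^{(M_n)})|=O(n^{-\delta})$.*

*Then (1) holds for some $0\le\gamma<\infty$.*

**Theorem 1 implies Theorem A.** Take $\psi(x)=C(1+x)^\alpha$. The first condition on $p_M$ gives
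$$|\mathbb Ef(\hat{\mathcal T}^{(M)})-\mathbb Ef(\hat{\mathcal T}^{(N)})|\le p_M\qquad(N\ge M).$$
So these means converge to some $c$, and $|\mathbb Ef(\hat{\mathcal T}^{(M)})-c|\le p_M$. Since $a_n$ is bounded, $M_n=O(n^{1/4})$ and $p_{M_n}=O(n^{-1/2})$. Hence Theorem 1 applies with $\delta=1/4$. ∎

In particular, both conditions on $a_n$ in Theorem A can be replaced by $a_n=O(1)$.

The simplification lies in Sections 4 and 5. We cut the toll into dyadic size windows. Within a window only one vertex per generation matters, so the generation sizes of $\mathcal T_n$ play no role. There is no need to split the toll into a centred part and a size-dependent part, or to find cancellation between the terms of a variance formula. Each window gains a power of its scale, so the triangle inequality sums the windows.

Some ideas are retained from earlier work. Truncation by size and the cyclic representation are used as in [7]. Conditioning on the first generations and on the subtree sizes below them comes from [7, 12]. Section 3 quantifies a standard comparison with Kesten's tree; compare [8, Theorem 5], [7, Lemma 5.9] and [1, Appendix A.5]. The finite-support case (Lemma 6) is due to Janson [7]. We include a proof, by the method of Le Cam [9] and Holst [4] that he also uses.

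**Conventions.** We write $x\ll y$ for $|x|\le Cy$, where $C$ depends only on $\xi$, $f$ and the data in Theorem 1. For a toll $\phi$ with $\mathbb E|\phi(\mathcal T)|<\infty$, put
$$X_n(\phi)=n^{-1/2}\big(\Phi(\mathcal T_n)-n\,\mathbb E\phi(\mathcal T)\big).$$
This is linear in $\phi$ and vanishes on constants. Replacing $f$ by $f-c$ and $\psi$ by $\psi+|c|$, we assume from now on that **$c=0$**. Put $\varepsilon=\delta/2$. Since $M_n\ge1$, we have $\varepsilon\le1/4$.

## 2. Classical tools

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Put
$$S_m=\sum_{i\le m}(\xi_i-1),\qquad q_m(x)=\mathbb P(S_m=x).$$
Let $d$ be the greatest common divisor of the support of $\xi$. It is the span of $\xi$, because $\mathbb P(\xi=0)>0$.

**Local estimates.** The local limit theorem [10, Chapter VII] states that, uniformly in $x\equiv-m\pmod d$,
$$\sqrt m\,q_m(x)=\frac d{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2m)}+o(1).\tag{2}$$
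For other $x$ we have $q_m(x)=0$. In particular $q_m(x)\ll(m+1)^{-1/2}$.

For some $b>0$ we have $|\mathbb Ee^{\mathrm iu\xi}|\le e^{-bu^2}$ on $|u|\le\pi/d$. Fourier inversion therefore gives, for $m\ge1$ and $x\equiv y\pmod d$,
$$q_m(x)-q_m(y)\ll\int_{-\pi/d}^{\pi/d}|x-y|\,|u|\,e^{-bmu^2}\,du\ll\frac{|x-y|}m.\tag{3}$$

By the Otter–Dwass formula [3], $w\ge1$ independent copies of $\mathcal T$ have total size $m$ with probability $\frac wm q_m(-w)$. Thus $\pi_n=q_n(-1)/n\asymp n^{-3/2}$.

**Branching property.** Condition on $\mathcal T_n^{(j)}$ and on the sizes of the fringe subtrees rooted at depth $j$. These subtrees are then independent conditioned Galton–Watson trees of the given sizes. This is immediate from the product form of $\mathbb P(\mathcal T=T)$.

**Codes** (see [6, Section 15]). The *code* of a tree is its list of outdegrees in depth-first order. A code of length $k$ has sum $k-1$, and no code is a proper prefix of another. Each position in the code of $T$ starts the code of the corresponding fringe subtree. Hence, in any sequence, two intervals that carry codes are disjoint or nested.

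For an integer interval $I$, put $\phi[I]=\phi(T)$ if $(\xi_i)_{i\in I}$ is the code of $T$, and $\phi[I]=0$ if it is not a code. Put
$$Y_i(\phi)=\sum_{I:\ \min I=i}\phi[I].$$
At most one term is nonzero, and $Y_i(\phi)$ has the law of $\phi(\mathcal T)$. If $|I|=k$, then $\mathbb E\phi[I]=\pi_k\,\mathbb E\phi(\mathcal T_k)$, read as $0$ when $\pi_k=0$.

**The cycle lemma.** Under $\mathbb P_n$, let $(\xi_1,\dots,\xi_n)$ be conditioned on $S_n=-1$ and extended periodically. This law is shift invariant. Exactly one of the $n$ rotations of $(\xi_1,\dots,\xi_n)$ is a code, and its tree has the law of $\mathcal T_n$ [6, Section 15]. So under $\mathbb P_n$ we may write
$$\Phi(\mathcal T_n)=\sum_{i=1}^nY_i(\phi).\tag{4}$$

For $m\le n$, the law of $(\xi_1,\dots,\xi_m)$ under $\mathbb P_n$ has density
$$\rho_{n,m}=\frac{q_{n-m}(-1-S_m)}{q_n(-1)}$$
with respect to its law under $\mathbb P$. This density is uniformly bounded for $m\le0.9n$. Therefore
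$$\mathbb E_nH\ll\mathbb EH\quad\text{if $H\ge0$ depends on at most $0.9n$ consecutive }\xi_i.\tag{5}$$
Also, $\rho_{n,k}=q_{n-k}(0)/(n\pi_n)$ when $(\xi_1,\dots,\xi_k)$ is a code. Taking expectations in (4) gives
$$\mathbb E\Phi(\mathcal T_n)=\sum_{k\le n}\frac{\pi_k}{\pi_n}\,q_{n-k}(0)\,\mathbb E\phi(\mathcal T_k).\tag{6}$$

**Finitely dependent sums.** Consider a stationary, finitely dependent sequence of centred, square-integrable random vectors. The sum of its first $m$ terms, divided by $\sqrt m$, converges in law to the centred Gaussian vector with the limiting covariance matrix. This is [2] together with the Cramér–Wold device.

## 3. The mean of the toll

**Lemma 2.** *We have $\mathbb E\,\psi(\deg\mathcal T_n)^2\ll1$ and $\mathbb Ef(\mathcal T_n)\ll n^{-\varepsilon}$.*

*Proof.* We may assume $n\ge2$. For $M\ge1$, let $\nu_n$ and $\nu$ be the laws of $\mathcal T_n^{(M)}$ and $\hat{\mathcal T}^{(M)}$. Let $t$ be a tree of height $M$, with $w$ vertices at depth $M$ and $s$ other vertices. If $s<n$, the Otter–Dwass formula gives
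$$\nu_n(t)=\nu(t)\,\frac n{n-s}\,\frac{q_{n-s}(-w)}{q_n(-1)}.\tag{7}$$
For $M=1$ we have $s=1$, so $\mathbb P(\deg\mathcal T_n=w)\ll w\,\mathbb P(\xi=w)$. With (H1), this proves the first claim.

Now let $M=M_n$, and suppose that $\nu(t)>0$. The outdegrees of $t$ sum to $s+w-1$, so $-w\equiv s-1\equiv-1-S_s\pmod d$. If $s\le n/2$, then (3) gives
$$q_n(-1)-q_{n-s}(-w)=\mathbb E\big[q_{n-s}(-1-S_s)-q_{n-s}(-w)\big]\ll\frac{w+\sqrt s}n.$$
By (7), it follows that
$$(\nu(t)-\nu_n(t))^+\ll\nu(t)\,\frac{w+\sqrt s}{\sqrt n}.$$
This last bound is trivially true for $s>n/2$ as well.

We have $\mathbb Ew_j(\hat{\mathcal T})=\mathbb Ew_j(\mathcal T)^2=1+j\sigma^2$. So under $\nu$ the mean of $w$ is $O(M)$ and the mean of $s$ is $O(M^2)$. Consequently
$$\sum_t|\nu(t)-\nu_n(t)|=2\sum_t(\nu(t)-\nu_n(t))^+\ll\frac M{\sqrt n}\ll n^{-\delta}.$$
By (H1) and the first claim, $\sum_tf(t)^2(\nu(t)+\nu_n(t))\ll1$. Cauchy–Schwarz now gives
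$$\mathbb Ef(\mathcal T_n^{(M)})-\mathbb Ef(\hat{\mathcal T}^{(M)})\ll n^{-\delta/2}.$$
Together with (H2), (H3) and $c=0$, this proves the second claim. ∎

## 4. One window

A *window at scale $K$* is a toll
$$g(T)=f(T)\,\mathbf 1\{K<|T|\le K'\},$$
where $K,K'$ are real and $1\le K\le K'\le2K$. With it we associate the toll
$$\theta=2gG-g^2,$$
which also vanishes unless $K<|T|\le2K$.

**Lemma 3.** *For every window at scale $K$,*
$$A:=\max_{k\le2K}|\mathbb E\theta(\mathcal T_k)|\ll K^{1/2-\varepsilon},\qquad B:=\max_{k\le2K}\mathbb E\,G(\mathcal T_k)^2\ll K^{1-\varepsilon}.$$

*Proof.* Both quantities are finite, since only finitely many trees are involved. We bound each in terms of the other.

*Bounding $B$ by $A$.* Let $|T|\le2K$. At each depth $j$, at most one fringe subtree has more than $K$ vertices. Call it $T_{[j]}$. If there is none, let $T_{[j]}$ be the empty tree, on which all functionals are zero. Then $G(T)=g(T)+G(T_{[1]})$, so
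$$\theta(T)=g(T)^2+2g(T)G(T_{[1]})=G(T)^2-G(T_{[1]})^2.\tag{8}$$
Telescoping gives $G(T)^2=\sum_j\theta(T_{[j]})=\sum_v\theta(T_v)$. Thus, on trees of size at most $2K$, the square $G^2$ is the additive functional of $\theta$.

For $K<k\le n\le2K$ we have $\pi_k/\pi_n\ll1$. Moreover $\sum_{0\le j\le K}q_j(0)\ll\sqrt K$. Applying (6) to $\theta$, and then to $g$ with Lemma 2, we obtain
$$B\ll\sqrt K\,A,\qquad\max_{k\le2K}|\mathbb EG(\mathcal T_k)|\ll K^{1/2-\varepsilon}.\tag{9}$$

*Bounding $A$ by $B$.* Fix $k\in(K,K']$ and write
$$T=\mathcal T_k,\quad M=M_k,\quad W=\psi(\deg T),\quad h=f(T^{(M)}),\quad r=f(T)-h.$$
Then $|h|\le W$ and $|r|\le2W$. Also $\mathbb EW^2\ll1$ by Lemma 2, and $\mathbb E|r|\ll K^{-\varepsilon}$ by (H3). Decompose
$$g(T)G(T_{[1]})=h\sum_{j=1}^{M-1}g(T_{[j]})+h\,G(T_{[M]})+r\,G(T_{[1]}).$$

For $j\ge1$, let $\mathcal F_j$ be generated by $T^{(j)}$ and the sizes of the fringe subtrees at depth $j$. Then $W$ is $\mathcal F_j$-measurable and $h$ is $\mathcal F_M$-measurable. Given $\mathcal F_j$, the tree $T_{[j]}$ is either empty or a conditioned Galton–Watson tree of size at most $2K$. We bound the three terms in turn.

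1. Conditioning on $\mathcal F_j$ and using Lemma 2 gives $\mathbb E|h\,g(T_{[j]})|\ll\mathbb EW\ll1$. So the first term has expectation $O(M)=O(K^{1/2-\varepsilon})$.

2. Conditioning on $\mathcal F_M$ and using (9) gives $\mathbb E[h\,G(T_{[M]})]\ll K^{1/2-\varepsilon}$.

3. Conditioning on $\mathcal F_1$ gives $\mathbb E[W\,G(T_{[1]})^2]\le B\,\mathbb EW$. By Cauchy–Schwarz,
$$\mathbb E|r\,G(T_{[1]})|\le(\mathbb E|r|)^{1/2}\big(\mathbb E[2W\,G(T_{[1]})^2]\big)^{1/2}\ll(K^{-\varepsilon}B)^{1/2}.$$

Since $\mathbb Eg(T)^2\ll1$, formulas (8) and (9) yield
$$A\ll K^{1/2-\varepsilon}+(K^{-\varepsilon}B)^{1/2}\ll K^{1/2-\varepsilon}+(K^{1/2-\varepsilon}A)^{1/2}.$$
So $x=A/K^{1/2-\varepsilon}$ satisfies $x\ll1+\sqrt x$, which forces $x\ll1$. The bound on $B$ follows from (9). ∎

## 5. Large fringe subtrees are negligible

**Lemma 4.** *For $N\ge1$ and $n\ge\max\{2N,15\}$,*
$$\big\|X_n(f\,\mathbf 1\{|T|>N\})\big\|_2\ll N^{-\varepsilon/2}.$$

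*Proof.* Let $g$ be a window at scale $K$. We first work under the product measure $\mathbb P$. For an interval $D$, put $Z_D=\sum_{I\subseteq D}g[I]$. Terms from disjoint intervals are independent, so
$$\operatorname{Var}Z_D=\mathbb E\sum_{I\cap J\ne\emptyset}g[I]\,g[J]-\sum_{I\cap J\ne\emptyset}\mathbb Eg[I]\;\mathbb Eg[J],$$
where $(I,J)$ runs over ordered pairs of subintervals of $D$.

Intersecting codes are nested, and the codes inside a code are those of its fringe subtrees. Hence the first sum equals $\sum_{I\subseteq D}\theta[I]$. In each nonzero term of the second sum, the left endpoints of $I$ and $J$ differ by less than $2K$. Lemmas 2 and 3, with $\sum_{k>K}\pi_k\ll K^{-1/2}$, now give
$$\operatorname{Var}Z_D\ll|D|\,A\sum_{k>K}\pi_k+|D|\,K\Big(\sum_{k>K}\pi_kk^{-\varepsilon}\Big)^2\ll|D|\,K^{-\varepsilon}.\tag{10}$$

Suppose that $K'\le n/2$, and put $L=\lfloor n/2\rfloor$. Split $[1,n]$ into three intervals, each of length at most $\lceil n/3\rceil$. For each such interval $[a,b]$,
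$$\sum_{i=a}^bY_i(g)=Z_{[a,b+L]}-Z_{[b+1,b+L]}.$$
Under $\mathbb P$, this sum has mean $(b-a+1)\,\mathbb Eg(\mathcal T)$, and its variance is $O(nK^{-\varepsilon})$ by (10). It depends on at most $\lceil n/3\rceil+L\le0.9n$ consecutive variables. Apply (5) to its squared deviation from that mean, and add the three parts using (4). We obtain
$$\|X_n(g)\|_2\ll K^{-\varepsilon/2}.\tag{11}$$

Next consider $f^*=f\,\mathbf 1\{|T|>n/2\}$. On trees of size at most $n$, it agrees with a window at scale $n/2$. Lemma 3 therefore gives $\|F^*(\mathcal T_n)\|_2\ll n^{(1-\varepsilon)/2}$. By Lemma 2,
$$n\,\mathbb Ef^*(\mathcal T)\ll n\sum_{k>n/2}\pi_kk^{-\varepsilon}\ll n^{1/2-\varepsilon}.$$
Hence $\|X_n(f^*)\|_2\ll n^{-\varepsilon/2}\le N^{-\varepsilon/2}$.

Finally, $f\,\mathbf 1\{|T|>N\}$ is the sum of $f^*$ and the windows with $K=2^jN<n/2$ (where $j\ge0$) and $K'=\min\{2K,n/2\}$. The bounds (11) form a geometric series with sum $O(N^{-\varepsilon/2})$. ∎

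## 6. The normal limit

Call a sequence of random variables *asymptotically normal* if it converges in law to $\mathcal N(0,\gamma^2)$ for some $0\le\gamma<\infty$. We use a standard approximation principle twice.

**Lemma 5.** *Suppose that for every $\eta>0$ there is an asymptotically normal sequence $(V_n)$ with $\limsup_n\|X_n-V_n\|_2\le\eta$. Then $(X_n)$ is asymptotically normal.*

*Proof.* Let $\gamma_j^2$ be the limit variance for $\eta=1/j$. For all real $u$,
$$\limsup_n\big|\mathbb Ee^{\mathrm iuX_n}-e^{-\gamma_j^2u^2/2}\big|\le|u|/j.$$
In particular $e^{-\gamma_j^2u^2/2}\ge e^{-\gamma_1^2u^2/2}-2|u|$, and the right side is positive for a small fixed $u>0$. So $(\gamma_j)$ is bounded. Letting $j\to\infty$ along a subsequence with $\gamma_j\to\gamma$ gives $\mathbb Ee^{\mathrm iuX_n}\to e^{-\gamma^2u^2/2}$ for every $u$. ∎

**Lemma 6.** *If $\phi$ vanishes on trees with more than $N$ vertices, then $X_n(\phi)$ is asymptotically normal.*

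*Proof.* The variable $Y_i=Y_i(\phi)$ is a bounded function of $\xi_i,\dots,\xi_{i+N-1}$. Put
$$\beta=\sigma^{-2}\operatorname{Cov}(Y_1,S_N),\qquad U_i=Y_i-\mathbb E\phi(\mathcal T)-\beta(\xi_i-1).$$
Under $\mathbb P_n$ we have $S_n=-1$, so (4) gives
$$\sqrt n\,X_n(\phi)=\sum_{i=1}^nU_i-\beta.$$

Fix $\eta\in(0,1/2)$. Let $m=\lfloor(1-\eta)n\rfloor$ and $V_n=n^{-1/2}\sum_{i\le m-N}U_i$, which is a function of $\xi_1,\dots,\xi_m$.

Under $\mathbb P$, the vectors $(U_i,\xi_i-1)$ are centred, square-integrable, stationary and finitely dependent. The choice of $\beta$ gives $\operatorname{Cov}(U_i,S_m)=0$ for $i\le m-N$. Hence $(V_n,S_m/\sqrt n)$ converges in law to a pair $(V,S)$ of independent centred normal variables.

By (2), with a uniform error term,
$$\rho_{n,m}=\rho(S_m/\sqrt n)+o(1),\qquad\text{where }\ \rho(x)=\eta^{-1/2}e^{-x^2/(2\sigma^2\eta)}.$$
Since $\rho$ is bounded and continuous,
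$$\mathbb E_ne^{\mathrm iuV_n}=\mathbb E\big[e^{\mathrm iuV_n}\rho_{n,m}\big]\longrightarrow\mathbb Ee^{\mathrm iuV}\cdot\mathbb E\rho(S).$$
Taking $u=0$ shows that $\mathbb E\rho(S)=1$. So $V_n$ is asymptotically normal under $\mathbb P_n$.

For large $n$, the remainder $R=\sum_{m-N<i\le n}U_i$ depends on at most $0.9n$ consecutive variables. By (5) and finite dependence,
$$\mathbb E_nR^2\ll\mathbb ER^2\le2N(\eta n+N+1)\,\mathbb EU_1^2.$$
Thus $\limsup_n\mathbb E_n(X_n(\phi)-V_n)^2\le C_\phi\,\eta$, with $C_\phi$ independent of $\eta$. Lemma 5 completes the proof. ∎

**Proof of Theorem 1.** By (H1), $\mathbb E|f(\mathcal T)|\le\mathbb E\psi(\xi)<\infty$. For each $N$,
$$X_n(f)=X_n(f\,\mathbf 1\{|T|\le N\})+X_n(f\,\mathbf 1\{|T|>N\}).$$
The first term is asymptotically normal by Lemma 6. By Lemma 4, the second has $L^2$ norm $O(N^{-\varepsilon/2})$ for all large $n$. Lemma 5 gives (1). ∎

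**Remark.** The estimate $\mathbb EF(\mathcal T_n)=n\,\mathbb Ef(\mathcal T)+o(\sqrt n)$ is a separate step in [12]. Here it is a consequence. Splitting $\sum_{i\le n}U_i$ into two halves and applying (5) shows that $X_n(\phi)$ in Lemma 6 is bounded in $L^2$. By Lemma 4, so is $X_n(f)$. It is therefore uniformly integrable, and (1) gives $\mathbb EX_n(f)\to0$.
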